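\documentclass[onecolumn,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{How many electromagnetic fields determine the light cone?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular solution of the vacuum Maxwell equations is known to remain a solution for a metric that interchanges space and time. We determine how many fields can share such an ambiguity. Three generic fields are, locally, simultaneous solutions for a Lorentzian metric whose light cone lies as close as we wish to any prescribed direction. No triple of analytic fields, however special, fixes the local conformal structure. Four generic fields, on an arbitrary smooth space-time, fix it on every open set. We illustrate the results with examples and close with the questions that remain open.
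\end{abstract}

\maketitle

\section{Introduction}

In four dimensions the source-free Maxwell equations
\begin{equation}\label{Max}
dF=0,\qquad d\star_gF=0
\end{equation}
depend on the metric only through its light cones \cite{Cun,Bat}. Conversely, the action of $\star_g$ on all 2-forms fixes $g$ up to a conformal factor \cite{Dray}. An individual solution carries much less information. Goulart and Falciano \cite{GF} showed that it survives certain disformal changes of the metric, and Harte \cite{Harte} found a family of such changes with five free functions (see also \cite{Trautman}). Goulart and Bittencourt \cite{GB} then showed that the ambiguity reaches the distinction between space and time. A regular (non-null) field remains a solution for a Lorentzian metric proportional to minus its energy-momentum tensor, and the time of this metric runs along the field lines. The singularities of the new metric are studied in \cite{BFGO}, and an algebraic classification of general disformal maps is given in \cite{GJVY}.

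These invariance results have two restrictions in common. They treat one field at a time, and they keep $\star F$ unchanged, although Eq.~(\ref{Max}) only requires it to stay closed. The second restriction is pointed out at the end of \cite{Harte}. Related inverse problems arise in Riemannian geometry, where one asks whether a closed form is harmonic for some metric \cite{Volkov}, and in imaging, where an anisotropic medium is recovered from six or more time-harmonic magnetic fields \cite{GuoBal}. To our knowledge, the number of Maxwell fields needed to recover the light cones has not been determined.

In this paper we remove both restrictions. Our main result is that the ambiguity persists for three fields and disappears with the fourth. More precisely, we prove that: i) the metric of \cite{GB} has an explicit global extension to pairs of fields; ii) three generic fields are locally solutions for a common metric with an arbitrarily narrow light cone, pointing wherever we please; iii) every triple of analytic fields is locally compatible with more than one conformal class; iv) four generic fields are compatible with only one, on every open set. Throughout, the data are the 2-forms $F_i$ alone, and their duals are not supposed known. Metrics have signature $+---$ and are compared on the same manifold, without identifying diffeomorphic ones.

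\section{Mathematical machinery}

Let $(\M,g)$ be a smooth, oriented, four-dimensional space-time. A Lorentzian metric $\tilde g$ is \emph{compatible} with a closed 2-form $F$ if $d\star_{\tilde g}F=0$. This does not depend on the orientation.

\begin{definition}
A family of solutions of Eq.~(\ref{Max}) is rigid if every Lorentzian metric of class $C^{41}$, defined on any open subset of their domain and compatible with all of them, is conformal to $g$.
\end{definition}

The order $41$ comes from a dimension count in Section~\ref{four}. The examples of non-rigidity that we construct are at least this regular.

\subsection{Hodge operators at a space-time point}

Write $V=T_p^*\M$ and $\Lambda=\Lambda^2V$. Given a volume form, the rule $F\wedge G=(F,G)\,\mathrm{vol}$ defines a scalar product of signature $(3,3)$ on $\Lambda$. Orthogonality of 2-forms always refers to this product. Lorentzian Hodge operators belong to
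\begin{equation}\label{Jdef}
\J=\{J\in\operatorname{End}\Lambda:\ J^2=-1,\ (JF,G)=(F,JG)\}.
\end{equation}
Linearizing these conditions at $J$ gives
\begin{equation}\label{hdef}
hJ=-Jh,\qquad (hF,G)=(F,hG),
\end{equation}
and consequently
\begin{equation}\label{hskew}
(hF,JG)=-(hG,JF).
\end{equation}
In a basis of the form $F_a,JF_a$, such an $h$ is described by one symmetric and one antisymmetric $3\times3$ matrix, so it has nine components. The next lemma is a local form of a fact familiar from premetric electrodynamics \cite{HO}.

\begin{lemma}\label{open}
The map $[\gamma]\mapsto\star_\gamma$ is an analytic diffeomorphism from the Lorentzian conformal classes at $p$ onto an open subset of the nine-dimensional manifold $\J$.
\end{lemma}
\begin{proof}
Each $J$ makes $\Lambda$ a complex 3-space with the non-degenerate complex bilinear form $(F,G)-i(JF,G)$. All such spaces are isomorphic, so $\J=O(3,3)/O(3,\mathbb C)$ has dimension nine. The conformal classes form a nine-dimensional homogeneous space of $GL^+(4,\mathbb R)$. The map is equivariant, hence of constant rank, and it is injective \cite{Dray}.
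\end{proof}

\begin{lemma}\label{deform}
Let $J\in\J$ and $0\ne K\in\Lambda$, and put $XF=(JK,F)K-(K,F)JK$. Then $J_\lambda=e^{\lambda X}Je^{-\lambda X}$ belongs to $\J$ and agrees with $J$ on $\{K,JK\}^\perp$. For every $H\in\Lambda$,
\begin{equation}\label{gauge}
\frac{d}{d\lambda}\Big|_{\lambda=0}(J_\lambda H,H)=-2(K,H)^2-2(JK,H)^2 .
\end{equation}
\end{lemma}
\begin{proof}
The operator $X$ is skew-adjoint and annihilates the $J$-invariant space $\{K,JK\}^\perp$. The derivative equals $2(XJH,H)$, which gives Eq.~(\ref{gauge}).
\end{proof}

\subsection{Polarizations and jets}

For a constant metric $\gamma$ and a complex covector $\xi\neq0$, let
\[
\Pol_\gamma(\xi)=\{f\in\Lambda\otimes\mathbb C:\ \xi\wedge f=0=\xi\wedge\star_\gamma f\}.
\]
This space vanishes unless $\xi$ is null. For null $\xi$ it is two-dimensional and consists of the forms $\xi\wedge a$ with $\gamma^{-1}(\xi,a)=0$. The polarizations of real null covectors span all 2-forms, as one sees from the forms $(e^0\pm e^i)\wedge e^j$, $i\ne j$, in an orthonormal coframe.

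\begin{lemma}\label{waves}
Let $\xi_\pm$ be null and non-orthogonal for $\gamma$, and put $y_\pm=\xi_\pm\cdot x$. The Maxwell fields of $\gamma$ that are homogeneous polynomials of degree $j\ge1$ in $y_+,y_-$ are the sums $y_+^jf_++y_-^jf_-$ with $f_\pm\in\Pol_\gamma(\xi_\pm)$.
\end{lemma}
\begin{proof}
Let $c_\pm$ be the sum of exterior and interior multiplication by $\xi_\pm$. Then $c_\pm^2=0$, while $c_+c_-+c_-c_+$ is a non-zero scalar, so $\ker c_+\cap\ker c_-=0$. Maxwell's equations read $c_+\partial_+f=-c_-\partial_-f$. Both sides lie in both kernels and therefore vanish. It follows that $\partial_+\partial_-f$ lies in both kernels and vanishes too.
\end{proof}

Let $\mathcal S_r(p)$ be the space of $r$-jets (Taylor polynomials of order $r$) at $p$ of 2-forms that satisfy Eq.~(\ref{Max}) to order $r-1$.

\begin{lemma}\label{jets}
We have $\dim\mathcal S_r(p)=4\binom{r+3}{3}+2\binom{r+2}{2}$. Every element is the jet of a local solution. The solution can be taken analytic if $g$ is analytic, and it can be taken smooth and global if $\M$ is globally hyperbolic.
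\end{lemma}
\begin{proof}
Take a space-like hypersurface through $p$, and choose it to be a smooth Cauchy surface in the globally hyperbolic case \cite{BS}. By the evolution equations, an element of $\mathcal S_r(p)$ is determined by the jets of the pull-backs of $F$ and $\star_gF$. These are jets of closed 2-forms in three variables. Any such pair is realized by exact forms with polynomial, or compactly supported, potentials, and solving the Cauchy problem gives the required solution. The closed 2-forms in three variables that are homogeneous of degree $s$ span $3\binom{s+2}{2}-\binom{s+1}{2}=(s+1)(s+3)$ dimensions. Summing twice this number over $s\le r$ gives the formula.
\end{proof}

\section{Ambiguities shared by several fields}

\subsection{Algebraic setting}

A regular 2-form $K$ admits an orthonormal coframe in which $K$ and $\star_gK$ span the same plane as $e^0\wedge e^1$ and $e^2\wedge e^3$. Let $T$ be its energy-momentum tensor and $\kappa$ the energy density in this coframe. The metric of \cite{GB} is
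\begin{equation}\label{GBmetric}
g_K=-\kappa^{-1}T=-(e^0)^2+(e^1)^2-(e^2)^2-(e^3)^2 .
\end{equation}
In \cite{GB}, $K$ is the Maxwell field itself. A different choice serves two fields at once.

\begin{prop}\label{two}
Let $F_1,F_2$ solve Eq.~(\ref{Max}), and let $K=[F_1,F_2]$ be their commutator, with indices raised by $g$. Wherever $K$ is regular, $g_K$ is compatible with both fields.
\end{prop}
\begin{proof}
Every 2-form commutes with its dual, so cyclicity of the trace gives $\tr(KF_i)=\tr(K\star_gF_i)=0$. Hence $F_i$ has no component along $e^0\wedge e^1$ or $e^2\wedge e^3$. Raising the indices of a remaining component with $g_K$ instead of $g$ changes exactly one sign, and the two volume forms agree. Thus $\star_{g_K}F_i=-\star_gF_i$, which is closed.
\end{proof}

\begin{remark}\label{noalg}
This mechanism stops at two fields. For a generic triple, the forms $F_i,\star_gF_i$ are a basis of $\Lambda$. If $\star_{\tilde g}F_i=\pm\star_gF_i$ with a common sign, then $\star_{\tilde g}=\pm\star_g$. The two metrics then have the same polarizations, and hence the same light cone.
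\end{remark}

\subsection{Differential setting}

To reach three fields we let the duals change.

\begin{theorem}\label{three}
Let $F_1,F_2,F_3$ be closed 2-forms, linearly independent at $p$, and put $Q_{ij}=(F_i,F_j)(p)$. Let $\mathcal C=-\mathcal C$ be any non-empty open cone in $T_p\M$. Suppose that either
\begin{itemize}
\item[(a)] the forms are analytic and $Q\ne0$, or
\item[(b)] the forms are smooth and $\det Q\neq0$.
\end{itemize}
Then there is a Lorentzian metric $\tilde g$ near $p$, compatible with all three forms, whose non-zero causal vectors at $p$ all lie in $\mathcal C$.

In case (a), $\tilde g$ is analytic. Moreover, the pull-backs of $\star_{\tilde g}F_i$ to a suitable hypersurface through $p$ can be any three closed analytic 2-forms having certain fixed values at $p$. In case (b), $\tilde g$ can be chosen of class $C^k$ for any given finite $k$.
\end{theorem}

\begin{proof}
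Constant linear recombinations of the $F_i$ do not affect the problem. Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ whenever the three indices occur together.

\emph{Step 1: a normal form.} Choose $v\in\mathcal C$ such that the covectors $e^i=i_vF_i$ are independent. This is possible for the following reason. If $i_v\sum c_iF_i=0$ with $c\neq0$, then $\sum c_iF_i$ is decomposable, so $[c]$ lies on the conic $c^TQc=0$, and $v$ lies in a 2-plane determined by $[c]$. These vectors fill a set of dimension at most three.

Pick $e^0$ with $e^0(v)=1$, and put $\sigma^i=e^j\wedge e^k$. At $p$ we have
\[
F_i=e^0\wedge e^i+\sum_lB_{il}\sigma^l ,
\]
where $B+B^T$ is a non-zero multiple of $Q$. Two operations preserve this form:
\begin{itemize}
\item[(1)] Adding a combination of the $e^i$ to $e^0$ adds an arbitrary antisymmetric matrix to $B$.
\item[(2)] Recombining the $F_i$ and the $e^i$ by the same matrix $N$ replaces $B$ by $NBN^T/\det N$.
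\end{itemize}
Let $\gamma=(e^0)^2-\sum(e^i)^2$, with volume form $e^0\wedge e^1\wedge e^2\wedge e^3$. Then
\[
G_i:=\star_\gamma F_i=\sum_lB_{il}\,e^0\wedge e^l-\sigma^i ,
\]
and the six forms $F_i,G_i$ are a basis exactly when $\det(1+B^2)\ne0$. Taking $N=\epsilon^{-1}$ in (2) replaces $B$ by $\epsilon B$. As $\epsilon\to0$, the causal cone of $\gamma$ shrinks to the line of $v$, so its non-zero vectors eventually lie in $\mathcal C$.

\emph{Step 2: a determined system.} Use coordinates centered at $p$, with $dx^a=e^a$ there. Consider the following twelve equations for the twelve components of three 1-forms $C_i$:
\begin{equation}\label{system}
(dC_i,dC_j)+(F_i,F_j)=0,\qquad (dC_i,F_j)-(dC_j,F_i)=0,\qquad \sum_a\partial_aC_{ia}=0 .
\end{equation}
They hold at $p$ for $C_i^0=\frac12G_{iab}x^adx^b$. Suppose that $F_i,G_i$ are a basis and that $C_i$ is a local solution with $dC_i(p)$ close to $G_i$. Define $J$ by $JF_i=dC_i$ and $J\,dC_i=-F_i$. Then $J^2=-1$, and the first nine equations say that $J$ is self-adjoint. By Lemma~\ref{open}, $J=\star_{\tilde g}$ near $p$ for a metric with $\tilde g(p)$ close to $\gamma$. Since $\star_{\tilde g}F_i$ is exact, this metric has the required properties. It remains to solve Eq.~(\ref{system}).

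\emph{Step 3: the characteristic determinant.} Let $\xi,\theta^1,\theta^2,\theta^3$ be an oriented orthonormal coframe for the Euclidean metric of the coordinates. Put $\mathsf F_{li}=(\xi\wedge\theta^l,F_i)$ and $\mathsf G_{li}=(\xi\wedge\theta^l,G_i)$. The principal symbol of Eq.~(\ref{system}), linearized at $C^0$ and evaluated at $p$, acts on three covectors. The last three equations return their components along $\xi$. If $Y$ is the matrix of their components along the $\theta^l$, the other equations return, up to constant factors, the symmetric part of $Y\mathsf G$ and the antisymmetric part of $Y\mathsf F$.

Suppose first that $\mathsf G$ is invertible, and substitute $Y'=Y\mathsf G$, which has Jacobian $(\det\mathsf G)^3$. The map becomes block triangular. Its only non-trivial diagonal block is $Y'\mapsto Y'M+M^TY'$ on antisymmetric matrices, where $M=\mathsf G^{-1}\mathsf F$. The determinant of this block is $\prod_{i<j}(m_i+m_j)$, with $m_i$ the eigenvalues of $M$. Define $U_0,\dots,U_3$ by
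\[
\det(\mathsf G+t\mathsf F)=U_0+U_1t+U_2t^2+U_3t^3 ,
\]
and extend them to all $\xi$ with homogeneity two. We have $\prod_{i<j}(m_i+m_j)=(U_1U_2-U_0U_3)/U_0^2$. Hence the determinant of the symbol is a non-zero constant times
\begin{equation}\label{det}
D(\xi)=|\xi|^6\,U_0\,(U_1U_2-U_0U_3).
\end{equation}
By continuity in the matrix entries, this also holds when $\mathsf G$ is singular.

\emph{Step 4: case (a).} At $\xi=e^0$ we have $\mathsf G=-1$ and $\mathsf F=B^T$. Thus $D(e^0)\neq0$ exactly when no two eigenvalues of $B$ have zero sum, that is, when $\det(\tr B-B)\ne0$. Let $S\neq0$ be the symmetric part of $B$, and let $a$ be the axial vector of its antisymmetric part. With $S'=\tr S-S$, which is non-zero,
\[
\det(\tr B-B)=\det S'+a^TS'a .
\]
By operation (1) we can make this non-zero, and it stays so under $B\mapsto\epsilon B$. The eigenvalues $\pm i$ are then excluded, so $\det(1+B^2)\ne0$.

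The implicit function theorem now solves Eq.~(\ref{system}) for $\partial_0C_i$. The Cauchy--Kovalevskaya theorem gives a solution for any analytic data $C_i=C_i^0+O(|x|^2)$ on $x^0=0$. By the Poincar\'e lemma, these data produce all closed analytic pull-backs of $dC_i$ with the given values at $p$.

\emph{Step 5: case (b).} By (1) and (2) we can arrange that
\[
B=\operatorname{diag}(\beta_1,\beta_2,\beta_3)=\epsilon\operatorname{diag}(2,2,\pm1),\qquad 0<\epsilon<\tfrac12 ,
\]
with $\epsilon$ as small as Step 1 requires. In particular $\det(1+B^2)\neq0$. For a diagonal triple $\omega_i=a_ie^0\wedge e^i+b_i\sigma^i$, expanding a $3\times3$ determinant gives, for unit $\xi$,
\[
\det[(\xi\wedge\theta^l,\omega_i)]=\xi_0^{-1}\det[(\xi\wedge e^l,\omega_i)]=b_1b_2b_3\,\xi_0^2+\sum_ib_ia_ja_k\,\xi_i^2 .
\]
This is the quadratic form that Urbantke \cite{Urb} associates with a triple of 2-forms, here written on covectors. We apply it with $a_i=t+\beta_i$ and $b_i=t\beta_i-1$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $\beta_i$, and put
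\begin{align*}
q_0&=\xi_0^2-\sum_i\xi_i^2,\qquad\qquad q_1=\xi_0^2+\sum_i\beta_j\beta_k\,\xi_i^2,\\
q_2&=\prod_{i<j}(\beta_i+\beta_j)\,\xi_0^2+\sum_i(\beta_j+\beta_k)(1-\beta_i\beta_j)(1-\beta_i\beta_k)\,\xi_i^2 .
\end{align*}
Reading off the powers of $t$, we find
\[
U_0=-q_1,\quad U_3=s_3\xi_0^2+\sum_i\beta_i\xi_i^2,\quad U_1=U_3+(s_1-s_3)q_0,\quad U_2=U_0+(1-s_2)q_0 .
\]
Therefore $U_1U_2-U_0U_3=q_0[(1-s_2)U_3+(s_1-s_3)U_2]=-q_0q_2$, and
\begin{equation}\label{factor}
D(\xi)=|\xi|^6\,q_0\,q_1\,q_2 .
\end{equation}

For our choice of $B$ we have $\beta_i+\beta_j>0$ and $|\beta_i\beta_j|<1$ when $i\ne j$, so $q_2$ is positive definite. The forms $q_0$ and $q_1$ are non-degenerate. They have no common real zero $\xi\ne0$, because $q_1=\sum(1+\beta_j\beta_k)\xi_i^2$ when $q_0=0$. Hence the gradient of $D$ does not vanish at any real zero $\xi\neq0$ of $D$, and by Euler's identity it does not vanish where $D\neq0$. Lemma~\ref{solv} of the Appendix, applied to $C-C^0$, gives a $C^{k+1}$ solution with $dC_i(p)$ arbitrarily close to $G_i$.
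\end{proof}

\begin{remark}
Take for $\mathcal C$ the set of $g$-space-like vectors. Then, near $p$, every causal vector of either metric is space-like for the other. The cones do not even touch, whereas those of $g$ and $g_K$ share two null directions. The theorem also covers a single field with $F(p)\neq0$, null or not, since we can complete it with constant forms to a triple with $\det Q\neq0$.
\end{remark}

\subsection{Degenerate triples}

A special choice of three analytic fields does not remove the ambiguity.

\begin{corollary}\label{never}
Let $g$ be analytic, and let $F_1,F_2,F_3$ be any analytic solutions of Eq.~(\ref{Max}). Every non-empty open set contains a smaller one that carries an analytic Lorentzian metric, compatible with the three fields and not conformal to $g$.
\end{corollary}
\begin{proof}
If the fields are independent with $Q\ne0$ at some point, Theorem~\ref{three}(a) applies.

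If they are dependent at every point, then $F_i,\star_gF_i$ span at most four dimensions. On a smaller open set we can choose an analytic $K\ne0$ orthogonal to all six forms. Lemmas~\ref{deform} and \ref{open}, with small $\lambda\neq0$, give the metric.

In the remaining case, the fields span a totally null 3-plane on an open set. Such a plane consists either of the 2-forms annihilated by a vector $v$, or of those divisible by a covector $\alpha$. In the first situation, $\mathcal L_{\lambda v}F_i=0$ for every function $\lambda$. In the second, $F_i=\alpha\wedge E_i$, where $\alpha,E_i$ are a coframe. The equations $\alpha\wedge dF_i=0$ give $\alpha\wedge d\alpha=0$. Locally, therefore, $F_i=dt\wedge d\psi_i$ in coordinates $(t,\psi_i)$, and the vector fields $\lambda(t)\,\partial/\partial\psi_1$ preserve the $F_i$.

In both situations an infinite-dimensional space of analytic vector fields preserves the $F_i$. Conformal Killing fields form a finite-dimensional space, so one of these vector fields is not conformal. Pulling $g$ back by its flow gives the metric.
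\end{proof}

\section{The rigidity of four fields}\label{four}

\begin{theorem}\label{rigid}
Let $(\M,g)$ be any smooth space-time. For each $p\in\M$ there is a non-zero polynomial $\mathcal P_p$ on $\mathcal S_{41}(p)^4$ with the following property: four smooth solutions are rigid whenever $\mathcal P_p$ is non-zero on their jets for a dense set of points $p$. Consequently:
\begin{itemize}
\item[(a)] If $\M$ is globally hyperbolic, the rigid quadruples contain a dense $G_\delta$ subset of all quadruples of smooth solutions, in the topology of $C^\infty$ convergence on compact sets.
\item[(b)] Every point of $\M$ has a neighborhood with a finite-dimensional space $\mathcal V$ of solutions, analytic if $g$ is, such that Lebesgue-almost every quadruple in $\mathcal V^4$ is rigid.
\end{itemize}
\end{theorem}

The competing metric is not assumed to be close to $g$. We prove the theorem by showing that the jets of four fields together with a second compatible conformal class depend on fewer parameters than the jets of four unrestricted Maxwell fields. The reason is that two 4-planes in $\Lambda$ must meet. Hence, for every metric, some combination of the four fields has another combination as its dual at the given point.

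\subsection{The equations of highest order}

Fix the following data at $p$: four 2-forms $F_i$ with invertible matrix $(F_i,F_j)$ and span $P$; a 2-form $H\notin P$; and $J=\star_\gamma$, where $\gamma$ is Lorentzian and not proportional to $g$. In this subsection $g$ is frozen at $p$ and all spaces are complexified. Consider the system with constant coefficients
\begin{equation}\label{symbol}
df_i=0,\qquad d\star_gf_i=0,\qquad d(Jf_i+hF_i)=0,\qquad i=1,\dots,4 .
\end{equation}
The unknowns are 2-forms $f_i(x)$ and an operator $h(x)$ obeying Eq.~(\ref{hdef}). When $JP=P$, we include in the system the further equation
\begin{equation}\label{extra}
(hH,H)=0 .
\end{equation}

\begin{prop}\label{count}
There is a complex 2-plane $\Pi$ of covectors with the following property. Let $d_j$ be the dimension of the space of solutions that are homogeneous polynomials of degree $j$ in the linear functions $\xi\cdot x$, $\xi\in\Pi$. Then $d_0,\dots,d_5$ are at most $33,21,19,17,16,15$, respectively, and $d_j\le14$ for $j\geq6$.
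\end{prop}

For comparison, four unrestricted Maxwell fields have $16$ such parameters in each positive degree, by Lemma~\ref{waves}.

\begin{proof}
The space $P\cap JP$ is $J$-invariant, of dimension two or four. After a real recombination we may assume that $F_2=JF_1$, and also that $F_4=JF_3$ if $JP=P$. Put $W=\{F_1,F_2\}^\perp$. If $hF_1=0$, then $hF_2=0$ and $h$ takes values in $W$.

If $JP\ne P$, then $F_1,F_2,F_3,F_4,JF_3,JF_4$ is a basis of $\Lambda$. Let $\mu^3,\mu^4,\nu^3,\nu^4$ be the last four elements of the dual basis, which span $W$. By Eqs.~(\ref{hdef}) and (\ref{hskew}), an $h$ with $hF_1=0$ is determined by a symmetric $2\times2$ matrix $S$ and a number $a$, through
\begin{equation}\label{Sa}
hF_3=S_{33}\mu^3+S_{34}\mu^4+a\nu^4,\qquad hF_4=S_{34}\mu^3+S_{44}\mu^4-a\nu^3 .
\end{equation}
The forms $\mu^3,\mu^4$ span $(JP)^\perp$. This space is non-degenerate because $(JF,JG)=-(F,G)$, so their matrix of scalar products, $R$, is invertible.

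\emph{Step 1: the choice of $\Pi$.} The null covectors of $g$ and $\gamma$ form two distinct irreducible quadrics in $\mathbb{CP}^3$. A general line $\mathbb P(\Pi)$ meets them in four distinct points, $\xi_\pm$ for $g$ and $\eta_\pm$ for $\gamma$. It also misses any given algebraic set of dimension at most one. We claim that we can therefore require the following:
\begin{itemize}
\item[(A)] Neither $F_1$ nor $F_3$ is orthogonal to $\Pol_g(\xi_\pm)$.
\item[(B)] The forms $\xi_\pm\wedge F_1$ and $\xi_\pm\wedge F_2$ are independent.
\item[(C)] $\Pol_\gamma(\eta_\pm)\cap W=0$.
\item[(D)] If $JP\ne P$ and $0\ne\xi\in\Pi$, then $hF_1=0$ and $\xi\wedge hF_3=\xi\wedge hF_4=0$ imply $h=0$.
\end{itemize}
Each of (A)--(C) fails on an algebraic subset of the relevant quadric, so it suffices to show that this subset is proper. For (A), this holds because polarizations span $\Lambda$.

Condition (B) fails only if $\xi$ divides a non-zero combination of $F_1$ and $F_2$, which must then be decomposable. Either at most two combinations are decomposable up to scale, or all are, in which case $F_1$ and $F_2$ have a common factor. Thus these $\xi$ lie in two lines or in one plane of $\mathbb{CP}^3$.

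For (C), let $\eta$ be real. The real forms in $\Pol_\gamma(\eta)\cap W$ make up a $J$-invariant space, so the intersection has dimension zero or two. Since polarizations span $\Lambda$, it is zero for some $\eta$.

For (D), note that $\xi\wedge hF_3=\xi\wedge hF_4=0$ forces the three scalar products of $hF_3$ and $hF_4$ to vanish. These three equations define a variety $\mathcal Y$ in the projective 3-space of pairs $(S,a)$. On the plane $a=0$ they read $SRS=0$. This forces $S=cc^T$ with $c^TRc=0$, which gives two points. A surface would meet the plane in a curve, so $\dim\mathcal Y\le1$. Each of the two points allows at most a line of $[\xi]$. At a point with $a\ne0$, the forms $hF_3,hF_4$ are independent and allow at most one $[\xi]$. The covectors violating (D) thus form a set of dimension at most one in $\mathbb{CP}^3$.

\emph{Step 2: the first two fields.} Let $j\ge1$, and put
\[
w=hF_1+Jf_1-f_2 .
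\]
Since $hF_2=-JhF_1$, we have $Jw=-(Jf_2+hF_2)-f_1$. By Eq.~(\ref{symbol}), both $w$ and $Jw$ are closed, so $w$ is a Maxwell field for $\gamma$. Equation~(\ref{hskew}) gives $(hF_1,F_2)=0$, that is,
\begin{equation}\label{key}
(f_1,F_1)+(f_2,F_2)+(w,F_2)=0 .
\end{equation}
By Lemma~\ref{waves}, the triple $(f_1,f_2,w)$ has twelve amplitudes. The left side of Eq.~(\ref{key}) is a combination of the four powers $(\xi_\pm\cdot x)^j$ and $(\eta_\pm\cdot x)^j$. By (A) and (C), its four coefficients are independent linear functions of the amplitudes. The $j$-th powers of four pairwise non-proportional linear forms in two variables span $\min(j+1,4)$ dimensions. Hence
\begin{equation}\label{dj}
d_j\le12-\min(j+1,4)+\dim\mathfrak n_j ,
\end{equation}
where $\mathfrak n_j$ is the subspace of solutions with $f_1=f_2=0$ and $hF_1=0$. We shall prove that
\begin{equation}\label{nj}
\dim\mathfrak n_j\le\max(12-j,6),\qquad j\geq1 .
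\end{equation}
Together with $d_0\le24+9$, these two bounds give the proposition.

\emph{Step 3: the case $JP\ne P$.} Let $\mathfrak m_j\subset\mathfrak n_j$ be the subspace with $f_3=f_4=0$. Every non-zero combination of $\partial_+$ and $\partial_-$ maps $\mathfrak m_j$ injectively into $\mathfrak m_{j-1}$. Indeed, an element of its kernel has the form $(\xi\cdot x)^jh_0$ with $\xi\in\Pi$, and (D) gives $h_0=0$. If the two spaces had the same positive dimension, the determinant of some non-zero combination would vanish. The dimensions therefore decrease strictly until they reach zero. Since $\dim\mathfrak m_0\le4$, we get $\dim\mathfrak m_j\le\max(4-j,0)$. In particular, $\dim\mathfrak n_1\le8+3$.

For $j\geq1$, the kernel of $\partial_\mp$ on $\mathfrak n_j$ consists of waves $(\xi\cdot x)^j(f_3,f_4,h)$ with $\xi=\xi_\pm$. Their constant amplitudes satisfy
\[
f_i\in\Pol_g(\xi),\qquad \xi\wedge(Jf_i+hF_i)=0,\qquad i=3,4 .
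\]
Since $\Pol_\gamma(\xi)=0$, the amplitude $h$ determines $f_3$ and $f_4$. Suppose that every pair $(S,a)$ occurred. Equation~(\ref{Sa}) would then give $\xi\wedge W\subset\xi\wedge J\Pol_g(\xi)$, a space of dimension two. But (B) implies that $W$ meets the 3-plane $\xi\wedge V$ in a line, so $\xi\wedge W$ has dimension three. The kernel thus has dimension at most three.

For $j\ge2$, the operator $\partial_+\partial_-$ maps $\mathfrak n_j$ into $\mathfrak m_{j-2}$, by Lemma~\ref{waves}, and its kernel has dimension at most six. Hence $\dim\mathfrak n_j\le6+\max(6-j,0)$, which is Eq.~(\ref{nj}).

\emph{Step 4: the case $JP=P$.} As in Step 2, $w'=hF_3+Jf_3-f_4$ is a Maxwell field for $\gamma$, and
\begin{equation}\label{key2}
(f_3,F_3)+(f_4,F_4)+(w',F_4)=0 .
\end{equation}
The triple $(f_3,f_4,w')$ determines an element of $\mathfrak n_j$. To see this, suppose that it vanishes, so that $hP=0$. Then $hH$ is orthogonal to $P$, to $JH$ by Eq.~(\ref{hskew}), and to $H$ by Eq.~(\ref{extra}). Since $P,H,JH$ span $\Lambda$, we get $hH=0$, and hence $h=0$.

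By (A), Eq.~(\ref{key2}) imposes at least two conditions, so $\dim\mathfrak n_j\le10$. For $j\ge3$ the four powers are independent. The amplitudes of $w'$ are then the coefficients of $(\eta_\pm\cdot x)^j$ in $hF_3$, so they lie in $W$ and vanish by (C). There remain eight amplitudes subject to two conditions, and $\dim\mathfrak n_j\le6$. This proves Eq.~(\ref{nj}).
\end{proof}

\subsection{Counting jets}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We first pass from two variables to four, by the argument behind Cartan's test \cite{EDS}. Complete $y_\pm$ to linear coordinates with $z_1,z_2$. Consider a solution of the system of Proposition~\ref{count} that is homogeneous of degree $s$ and has degree at most $m$ in $z$. Its $m+1$ derivatives of order $m$ in $z$ are solutions of degree $s-m$ in $y_\pm$ alone. They all vanish only if the degree in $z$ is less than $m$. Hence the homogeneous solutions of degree $s$ span at most
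\begin{equation}\label{cartan}
\sum_{j=0}^s(s-j+1)\,\bar d_j
\end{equation}
dimensions, where $\bar d_j$ are the bounds of Proposition~\ref{count}. The system has real coefficients, so the same bound holds for real solutions.

Fix $p$, a chart centered at $p$, and a 2-form $H\ne0$ with constant components. Scalar products are taken with the volume form of the chart. Let $Z_r$ be the set of $r$-jets of $(F_1,\dots,F_4,J)$ such that:
\begin{itemize}
\item[(1)] $F_i\in\mathcal S_r(p)$, the conditions in Eq.~(\ref{Jdef}) hold to order $r$, and $d(JF_i)=0$ to order $r-1$;
\item[(2)] at $p$, the matrix $(F_i,F_j)$ is invertible and $H\notin P$;
\item[(3)] $J(p)$ is the Hodge operator of a Lorentzian metric not proportional to $g(p)$;
\item[(4)] if $JP=P$ at $p$, then $(JH,H)$ is constant to order $r$.
\end{itemize}
This set is semi-algebraic, and $\dim Z_0\le33$. For $s\ge1$, two elements of $Z_s$ with the same truncation in $Z_{s-1}$ differ by homogeneous polynomials $(f_i,h)$ of degree $s$. These satisfy Eqs.~(\ref{hdef}) and (\ref{symbol}), and Eq.~(\ref{extra}) when it applies. So Eq.~(\ref{cartan}) bounds the dimension of every fiber of $Z_s\to Z_{s-1}$. Summing over $s$, and using $\sum_j(\bar d_j-14)=37$, we obtain
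\[
\dim Z_r\le\sum_{j=0}^r\binom{r-j+2}{2}\bar d_j\le14\binom{r+3}{3}+37\binom{r+2}{2}.
\]
By Lemma~\ref{jets},
\[
\dim\mathcal S_r(p)^4-\dim Z_r\ \ge\ \binom{r+2}{2}\left[\frac{2(r+3)}{3}-29\right],
\]
which is positive for $r=41$. The projection of $Z_{41}$ to $\mathcal S_{41}(p)^4$ is therefore semi-algebraic of positive codimension, and it lies in the zero set of a non-zero polynomial \cite{BCR}. So does the set where condition (2) fails. Let $\mathcal P_p$ be the product of these two polynomials.

Now let $F_1,\dots,F_4$ be solutions with $\mathcal P_p\ne0$ on a dense set of points. Suppose that a compatible metric $\tilde g$ of class $C^{41}$ is not conformal to $g$, and put $J=\star_{\tilde g}$. On some non-empty open set $\U$, the metrics are nowhere proportional and $(F_i,F_j)$ is invertible. Shrinking $\U$, we may assume that either $JP\ne P$ throughout or $JP=P$ throughout. Choose $p\in\U$ with $\mathcal P_p\neq0$.

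In the first case, the jet of $(F_i,J)$ at $p$ lies in $Z_{41}$, which is a contradiction. In the second, take a non-vanishing smooth local section $K$ of $P^\perp$, so that $P=\{K,JK\}^\perp$. Since $H\notin P$ at $p$, the derivative in Eq.~(\ref{gauge}) is non-zero. The implicit function theorem gives a $C^{41}$ function $\lambda$, with $\lambda(p)=0$, for which $(J_\lambda H,H)$ is constant near $p$. As $J_\lambda F_i=JF_i$, the jet of $(F_i,J_\lambda)$ lies in $Z_{41}$, again a contradiction. The quadruple is therefore rigid.

For (a), the map sending four global solutions to their jets at $p$ is a continuous linear surjection, by Lemma~\ref{jets}. Hence $\mathcal P_p\ne0$ on an open dense set of quadruples. We intersect these sets over a countable dense set of points and apply Baire's theorem.

For (b), let $\mathcal V$ be spanned by local solutions whose jets form a basis of $\mathcal S_{41}$ at the given point. They form a basis at all nearby points $p$ as well, because $\dim\mathcal S_{41}(p)$ is constant. Each such $\mathcal P_p$ is then a non-zero polynomial on $\mathcal V^4$, and a countable union of their zero sets has measure zero.
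\end{proof}

\section{Examples in Minkowski space-time}

\subsection{Two Coulomb fields}

Let $F_i=dt\wedge d\psi_i$ be the separate fields of two charges at rest at different points of the $z$-axis. Off the axis, their commutator is a non-zero multiple of $d\rho\wedge dz$ in cylindrical coordinates. Proposition~\ref{two} gives
\[
\tilde g=-dt^2-d\rho^2+\rho^2d\varphi^2-dz^2 .
\]
This is the metric with closed time-like curves that was obtained in \cite{GB} from a straight current. By the proof of Proposition~\ref{two}, it is compatible with every axisymmetric electrostatic field. Even an infinite-dimensional family of solutions can thus fail to be rigid, so genericity is needed in Theorem~\ref{rigid}.

\subsection{Three Coulomb fields}

For three non-collinear charges, $(t,\psi_1,\psi_2,\psi_3)$ are local coordinates away from the plane of the charges. The forms $F_i,\star_gF_i$ are a basis there. By Remark~\ref{noalg}, only metrics conformal to $g$ preserve the three duals. Nevertheless,
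\[
\tilde g=d\psi_1^2-dt^2-d\psi_2^2-d\psi_3^2
\]
is compatible with all three fields, since the fields and the metric have constant components. Its time coordinate is the potential of the first charge.

\subsection{Four polynomial fields}

In inertial coordinates, every element of $\mathcal S_{41}(p)$ is itself a polynomial solution. We may therefore take for $\mathcal V$ the space of polynomial solutions of degree at most $41$, on the whole space-time. For almost every choice of four of them, every compatible $C^{41}$ metric on any open set is a conformal rescaling of the Minkowski metric.

\section{Conclusion}

The exchange of space and time found in \cite{GB} for one field can be carried out for two fields by an explicit formula, and for three generic fields by solving a differential system. It is impossible for four generic fields, which leave only the conformal factor undetermined. For analytic space-times, Corollary~\ref{never} and Theorem~\ref{rigid} show that the smallest rigid family of local analytic solutions has exactly four members. For smooth space-times, Theorems~\ref{three} and \ref{rigid} give the same threshold for generic fields.

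Several questions remain open. The metrics of Theorem~\ref{three} are local, and we have not examined whether global or boundary conditions can make three fields sufficient. Smooth non-analytic triples with $\det Q\equiv0$ are not covered in general. Finally, we do not expect the order $41$ to be optimal, and our proof gives neither $\mathcal P_p$ in closed form nor a formula for the light cone in terms of the four fields.

\appendix

\section{Local solvability}

The hypothesis of the next lemma says that the system is of real principal type. Local solvability of nonlinear systems of this type was developed for the isometric embedding problem \cite{BGY,GY,NM}; see also \cite{Dencker}. We claim no novelty for the lemma, and we prove it because we need the solution to be small. The proof combines H\"ormander's commutator estimate \cite{Hor55} with the use of paraproducts in place of Nash--Moser iteration \cite{Hor90,AS}.

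\begin{lemma}\label{solv}
Let $\Phi(x,q)$ be a smooth $\mathbb R^n$-valued function near the origin of $\mathbb R^4\times\mathbb R^{4n}$, with $\Phi(0,0)=0$. Put $A^a=\partial\Phi/\partial q_a(0,0)$ and $D(\xi)=\det(A^a\xi_a)$. Suppose that $\nabla D(\xi)\neq0$ for all real $\xi\neq0$. Then, for every finite $k$, the equation $\Phi(x,\partial u)=0$ has $C^{k+1}$ solutions near the origin with $|\partial u(0)|$ arbitrarily small.
\end{lemma}

We work on the torus $(\mathbb R/2\pi\mathbb Z)^4$, with Sobolev norms $\|\cdot\|_s$, and use these standard properties of the paraproduct $T_b$ \cite{Bony,Met}:
\begin{itemize}
\item[(P1)] $T_b$ is bounded on every $H^s$, with norm $O(\|b\|_\infty)$, and $[\partial_a,T_b]=T_{\partial_ab}$.
\item[(P2)] For real $b,c\in C^1$, the operators $T_b^*-T_b$ and $T_bT_c-T_{bc}$ have order $-1$, with norms $O(\|b\|_{C^1})$ and $O(\|b\|_{C^1}\|c\|_{C^1})$. The commutator of $T_b$ with a fixed scalar classical pseudodifferential operator of order $m$ has order $m-1$ and norm $O(\|b\|_{C^1})$.
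\item[(P3)] If $\Psi$ is smooth with $\Psi(0)=\Psi'(0)=0$, and $s>4$, then $\|\Psi(z)-T_{\Psi'(z)}z\|_{s+1}\le C\|z\|_s^2$ for small $\|z\|_s$.
\end{itemize}

\begin{proof}
Let $\Omega$ be the unit ball, and let $\chi^a$ be smooth periodic functions equal to $x^a$ on $\Omega$. Fix $s>k+4$, and let $\mathcal K$ be the closed ball of small radius $\rho$ in $H^{s+1}$. For $u\in\mathcal K$, put $z=(\rho^2\chi,\partial u)$. It suffices to find $u\in\mathcal K$ with $\Phi(z)=0$ on $\Omega$, since $\rho^2u(x/\rho^2)$ is then the required solution.

Write $\Phi(z)=\Phi'(0)z+\Psi(z)$ and $b^a=\partial\Psi/\partial q_a(z)$, so that $\|b^a\|_{C^1}\le C\rho$. By (P1) and (P3),
\begin{equation}\label{para}
\Phi(z)=L_uu-R(u),\qquad L_u=(A^a+T_{b^a})\partial_a,\qquad \|R(u)\|_{s+1}\le C\rho^2 .
\end{equation}
Put $t=-s-1$. We claim that, uniformly for small $\rho$ and $u\in\mathcal K$,
\begin{equation}\label{apriori}
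\|\phi\|_t\le C\|L_u^*\phi\|_t,\qquad\phi\in C_c^\infty(\Omega).
\end{equation}

Consider the determinant and the transposed adjugate of $(A^a+b^a)\xi_a$. Turn them into operators $S$ and $M$ by replacing $\xi$ with $\partial$, and the $b$-dependent part of each coefficient with its paraproduct. Let $S^a=(\partial D/\partial\xi_a)(\partial)$. Write $O_m$ for any operator of order $m$ with norms $O(\rho)$. By (P1) and (P2),
\[
ML_u^*=-S+O_{n-1},\qquad S^*=(-1)^nS+O_{n-1},\qquad [S,\chi^a]\phi=S^a\phi+O_{n-1}\phi .
\]
Put $\tau=t-n+1$ and $E^a=(1-\Delta)^\tau S^a$. This operator has order $t+\tau$, and $[S,E^a]=O_{2t}$. With $\langle\cdot,\cdot\rangle$ the $L^2$ product, we get, for each $a$,
\begin{align*}
\|S^a\phi\|_\tau^2&=\langle S^a\phi,E^a\phi\rangle\\
&=(-1)^n\langle\chi^a\phi,E^aS\phi\rangle-\langle\chi^aS\phi,E^a\phi\rangle+O(\rho)\|\phi\|_t^2\\
&\le C\|\phi\|_t\|S\phi\|_\tau+C\rho\|\phi\|_t^2\\
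&\le C\|\phi\|_t\|L_u^*\phi\|_t+C\rho\|\phi\|_t^2 .
\end{align*}
Since $|\nabla D(\xi)|\ge c|\xi|^{n-1}$, the sum $\sum_a\|S^a\phi\|_\tau$ controls $\|\phi-\bar\phi\|_t$, where $\bar\phi$ is the mean of $\phi$. Pairing $\phi-\bar\phi$ with a fixed function of unit integral supported outside $\Omega$ controls $\bar\phi$ as well. For small $\rho$ we absorb the last term and obtain Eq.~(\ref{apriori}).

By Eq.~(\ref{apriori}) and the Hahn--Banach theorem, the equation $L_uw=R(u)$ on $\Omega$ has a solution with $\|w\|_{s+1}\le C\rho^2\le\rho$. Assign to each $u\in\mathcal K$ the non-empty convex set of its solutions $w\in\mathcal K$. The set $\mathcal K$ is convex and compact in $H^s$. The assignment has closed graph in that topology, since the equation reads $L_u(w-u)=-\Phi(z)$. The Kakutani--Fan fixed point theorem \cite{Fan} gives a $u$ for which $w=u$ is a solution. For this $u$, we have $\Phi(z)=0$ on $\Omega$.
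\end{proof}

\end{document}
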